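# Turán graphs maximize the number of acyclic orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Glass and Schumacher conjectured that a Turán graph has the most acyclic orientations among all graphs with the same numbers of vertices and edges. We prove this for every Turán graph $T_r(n)$ with $n\ge n_0$, where $n_0$ is an absolute constant. More generally, $T_r(n)$ is the unique maximizer of the absolute value of the characteristic polynomial at every nonpositive real argument. We also prove an asymptotically sharp Brégman-type degree bound for acyclic orientations, and determine how the maximum behaves on both sides of each Turán number.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, $m(G)$ edges and chromatic polynomial $P_G$. Put $\chi_G(q)=P_G(q)/q$. For connected $G$ this is the characteristic polynomial of the intersection lattice of the graphic arrangement $\{x_u=x_v: uv\in E(G)\}$. For $t\ge0$ define
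$$Z_t(G)=(-1)^{n-1}\chi_G(-t)=|\chi_G(-t)|.$$
Then $a(G):=Z_1(G)$ is the number of acyclic orientations of $G$, and also the number of regions of the arrangement. The value $Z_0(G)$ counts acyclic orientations with a prescribed unique source [St, GZ].

Lazar and Wachs [LW] and Lazar [La] studied these polynomials for Ferrers graphs, which model the homogenized Linial arrangement and its generalizations. For staircase shapes, $Z_0$ and $Z_1$ are the Genocchi and median Genocchi numbers. Rectangular shapes give complete bipartite graphs. We address the extremal question behind such computations: which graphic arrangement with a given number of hyperplanes has the most regions?

### Previous results

Let $A(n,m)$ be the maximum of $a(G)$ over graphs with $n$ vertices and $m$ edges. In 1986 Linial [Li] solved the corresponding minimization problem for $|P_G(q)|$, at every integer $q$, and posed the problem of maximizing the chromatic polynomial.

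Let $T_r(n)$ be the balanced complete $r$-partite graph on $n$ vertices, and let $m_r(n)$ be its number of edges. Cameron, Glass and Schumacher conjectured that $A(n,m_2(n))=a(T_2(n))$. The same assertion for all $r$ is the first part of the *Hanging Curtains Conjecture* [CGRS]. To my knowledge, the best previous results are these.

- Ayyer, Hathcock and Tetali [AHT, Theorem 7.4] proved the case $r\ge n/2$, where the complement of $T_r(n)$ is a matching.
- Cameron, Glass, Rekvényi and Schumacher [CGRS] proved that $T_2(n)$ is optimal among complete bipartite graphs. They also proved local optimality under moving one edge, and gave computational evidence.
- Sun [Su] obtained asymptotic formulas for complete multipartite graphs.
- General upper bounds, such as $a(G)\le\prod_v(\deg v+1)$, appear in [MT, KS].

At positive integers $q$, the analogous statement is Lazebnik's conjecture. It holds in several cases (see [LPS, Fu]) but is false in general [MN].

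### New results

**Theorem A.** There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, let $2\le r\le n$, and let $t\ge0$ be real. Every graph $G$ with $n$ vertices and at most $m_r(n)$ edges satisfies
$$Z_t(G)\le Z_t(T_r(n)),$$
with equality only if $G\cong T_r(n)$. In particular, $A(n,m_r(n))=a(T_r(n))$.

Define $f(p)=p/(-\log(1-p))$ for $0<p<1$, and $f(0)=1$. Write $h_v=n-1-\deg v$.

**Theorem B.** If $G$ has minimum degree $\Omega(n)$, then
$$a(G)\le e^{o(n)}\,n!\prod_v f(h_v/n).$$
For fixed $p\in[0,1)$, every graph with $(1-p+o(1))n^2/2$ edges satisfies $a(G)\le e^{o(n)}n!\,f(p)^n$. When $p=1/r$, this bound is attained up to $e^{o(n)}$ by $T_r(n)$, and only by graphs within $o(n^2)$ edge changes of $T_r(n)$.

For a regular graph of density $1/2$, the product of the degrees exceeds the trivial bound $n!$. Theorem B gives the optimal bound $n!\,(2\log2)^{-n+o(n)}$.

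**Theorem C.** Fix $r\ge2$ and put $x_r=r\log\frac r{r-1}$. If $1\le j=o(n^2)$, then
$$\log\frac{A(n,m_r(n)+j)}{a(T_r(n))}=(x_r+o(1))\frac jn,\qquad 
\log\frac{A(n,m_r(n)-j)}{a(T_r(n))}=-\Big(\frac{r\,x_r}{r-1}+o(1)\Big)\frac jn .$$
Moreover, for large $s$, the graphs obtained from $K_{s,s}$ by adding or deleting one edge maximize $a$ for their numbers of vertices and edges.

The last assertion was also conjectured in [CGRS], where the slope ratio $2$ for $r=2$ was observed numerically.

We do not compute $n_0$, so finitely many pairs $(n,r)$ remain open. We also do not settle the second part of the Hanging Curtains Conjecture, which concerns the whole curve between consecutive Turán numbers.

### Method

Section 3 bounds $Z_t$ by counting permutations with restricted descents. For Ferrers graphs, a count of this kind is exact, by a theorem of Chung and Graham [CG] used in [LW, §6]. Our encoding is the lexicographic normal form of Anisimov and Knuth [AK], and the count adapts Radhakrishnan's entropy proof of Brégman's theorem [Ra]. A non-uniform random vertex order makes the bound sharp.

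Sections 4 and 5 give the exact result for bounded $r$ and $t=O(n)$, following Simonovits's stability method. Section 6 treats all remaining parameters with a cluster expansion.

## 2. Exact identities

Fix $t\ge0$ and write $Z=Z_t$. Whitney's theorem [Wh] states that
$$Z(G)=\sum_S t^{\,n-1-|S|},$$
where $S$ runs over the edge sets containing no broken circuit for a fixed edge order. These sets are forests. Thus $Z_t(G)$ is nonnegative and nondecreasing in $t$. It is positive if $t>0$ or $G$ is connected.

For a nonempty independent set $X$ in a graph $F$, let $F/X$ be the simple graph obtained by identifying the vertices of $X$. Deletion–contraction gives, for nonadjacent $u,v$,
$$Z(F+uv)=Z(F)+Z(F/\{u,v\}).\tag{1}$$
So adding edges never decreases $Z$.

Let $F*A$ be $F$ together with a new vertex whose neighborhood is $A$, and put $\widehat F=F*V(F)$. Give the independent sets of $F$ the weights
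$$\mu_F(\varnothing)=\frac{tZ(F)}{Z(\widehat F)},\qquad \mu_F(X)=\frac{Z(F/X)}{Z(\widehat F)}\quad(X\neq\varnothing).$$

**Lemma 1.** The weights $\mu_F$ form a probability distribution. For $A\subseteq V(F)$ and every nonempty independent set $S$,
$$\mu_F(X\subseteq A)=\frac{Z(F*A)}{Z(\widehat F)},\tag{2}$$
$$Z(F*A)\ge(t+|A|)Z(F),\tag{3}$$
$$\mu_F(X\supseteq S)=\frac{Z(\widehat{F-S})}{Z(\widehat F)}\le\prod_{v\in S}\frac1{t+1+\deg_Fv}.\tag{4}$$

*Proof.* In a proper coloring of $F$, the number of colors used on $A$ is $\sum(-1)^{|X|-1}$, summed over the nonempty monochromatic sets $X\subseteq A$. Hence
$$P_{F*A}(q)=qP_F(q)+\sum_X(-1)^{|X|}P_{F/X}(q),$$
summed over nonempty independent $X\subseteq A$. Equivalently,
$$Z(F*A)=tZ(F)+\sum_XZ(F/X).$$
This proves (2), and $A=V(F)$ shows that the total mass is $1$. Keeping only the singletons in the sum gives (3).

The polynomial $P_{\widehat{F-S}}$ counts colorings of $F$ in which $S$ is an entire color class. By inclusion–exclusion it equals $\sum_{X\supseteq S}(-1)^{|X|-|S|}P_{F/X}$, which gives the equality in (4). For the inequality, add the vertices of $S$ to $\widehat{F-S}$ one at a time and use (3). ∎

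Call a graph *extremal* if it maximizes $Z_t$ for its numbers of vertices and edges. Write $\delta$ for minimum degree.

**Lemma 2.** For large $n$ and every $t\ge0$, an extremal graph $G$ with $n$ vertices and $m\ge n^2/5$ edges satisfies $t+\delta(G)\ge n/200$.

*Proof.* Apply (1) successively to the edges at a vertex $v$ of degree $d$. This writes $Z(G)$ as $tZ(G-v)$ plus $d$ values of $Z$ on graphs with $n-1$ vertices and at most $m$ edges. So some such graph $G'$ has $Z(G)\le(t+d)Z(G')$. By (3), $Z(\widehat{G'})\ge(n-1)Z(G')$.

In an $n$-vertex graph with more than $m$ edges, some edge lies in sets carrying at most a fraction $n/m\le5/n$ of Whitney's sum. The sets avoiding that edge still contain no broken circuit once it is deleted. So deleting it multiplies $Z$ by at least $1-5/n$.

At most $n$ such deletions reduce $\widehat{G'}$ to a graph with at most $m$ edges. By extremality,
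$$(t+d)Z(G')\ge Z(G)\ge(1-5/n)^n(n-1)Z(G').$$
Since $Z(G)>0$ and $e^5<200$, the lemma follows. ∎

Fix all but two parts of a complete multipartite graph, and write $K(p,q)$ when the remaining parts have sizes $p,q$. For $p\le q$, obtain $K^-(p+1,q)$ from $K(p+1,q)$ by deleting $q-p$ edges from one vertex of the first part to the second part. It has as many edges as $K(p,q+1)$.

**Lemma 3.** For $1\le p\le q$,
$$Z(K(p,q+1))\le Z(K^-(p+1,q))\le Z(K(p+1,q)).$$

*Proof.* The second inequality follows from (1). For the first, induct on $p+q$. Both graphs arise by adding a vertex to $K(p,q)$. It is adjacent to all the fixed parts, and to $p$ vertices of the first or the second part, respectively. By (2),
$$Z(K^-(p+1,q))-Z(K(p,q+1))=\sum_{k=1}^p\binom pk\Big[Z(K(p,q-k+1))-Z(K(p-k+1,q))\Big].$$
In each bracket the two pairs of sizes have the same sum, which is at most $p+q$. The first pair is at least as balanced as the second. So each bracket is nonnegative by induction. ∎

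In particular, for every $n$, the graph $T_r(n)$ maximizes $Z_t$ among complete $r$-partite graphs. For $t=1$ this was conjectured in [CGRS].

## 3. An entropy bound

Let $H$ be the complement of $G$, so that $h_v=\deg_Hv$. Let $J$ be the number of three-vertex sets inducing a path in $H$.

**Proposition 4.** Let $k$ be an integer with $n^{3/4}\le k=O(n)$, and let $\omega\in[1/2,1]$. Put $M=n+\omega k$ and $p_v=h_v/M$. Then, uniformly in $G$,
$$\log Z_k(G)\le n\log\frac Me+k\log\frac M{\omega k}+\sum_v\log f(p_v)-\frac J{100M^2}+o(n).$$

*Proof.* **Step 1: choosing an order.** For $v\in V=V(G)$, choose independent $U_v\in[0,1]$ with density $f(p_v)/(1-p_vx)$. Put
$$c_v=\frac{1-p_vU_v}{f(p_v)}.$$
Then $c_v=O(\log n)$, and
$$\mathbb E[c_v\varphi(U_v)]=\int_0^1\varphi(x)\,dx\quad\text{for bounded measurable }\varphi.\tag{5}$$
Adjoin a set $D$ of $k$ new elements, each of weight $c_u=\omega$, and put $V^+=V\cup D$. Write $c(Y)=\sum_{v\in Y}c_v$.

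Call an ordered pair $(u,w)$ of distinct elements of $V^+$ *allowed* unless $uw\in E(H)$ and $U_w<U_u$. Let $R_u$ be the sum of $c_w$ over allowed pairs $(u,w)$. For $u\in V$, (5) gives
$$\mathbb E[R_u\mid U_u]=M-1-h_uU_u=Mf(p_u)c_u-1\ge\omega k.$$
For $u\in D$ we have $\mathbb ER_u=M-\omega$. By Hoeffding's inequality, with probability $1-o(n^{-4})$ every $R_u$ is within $n^{2/3}$ of the stated value. On that event, $c(V^+)\le2M$, every $R_u$ is $\Omega(n^{3/4})$, and uniformly in $u$,
$$\frac{R_u}{c_u}=(1+o(1))\begin{cases}Mf(p_u),&u\in V,\\ M/\omega,&u\in D.\end{cases}\tag{6}$$

Define
$$Y(u,w)=\{v:\ uv,vw\in E(H),\ U_w<U_v<U_u\},$$
which is empty if $u$ or $w$ lies in $D$. Put
$$\Xi=\sum_{(u,w)\text{ allowed}}c_w\,c(Y(u,w)).$$
By (5), each of the $2J$ ordered induced paths $u,v,w$ contributes $\mathbb E[U_u^2/2]$ to $\mathbb E\Xi$. This is at least $1/6$, because the density of $U_u$ is nondecreasing. Since $\Xi=O(n^3\log^2n)$, we can fix distinct values $U_v$ for which the event above holds and $\Xi\ge J/3-1$.

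**Step 2: encoding.** Join $k-1$ elements of $D$ to each other and to all of $V$. Since $Z_t(\widehat F)=(t+1)Z_{t+1}(F)$, the resulting graph has $k!\,Z_k(G)$ acyclic orientations.

Order $V^+$ compatibly with the numbers $U_v$. Given an acyclic orientation, repeatedly remove the smallest source. The resulting word determines the orientation. Use the last element of $D$ to close the word into a cyclic permutation $\sigma$ of $V^+$. This encoding is injective.

If consecutive letters $u,w$ are nonadjacent, then $w$ was already a source when $u$ was chosen, so $U_u<U_w$. Likewise, if $u,w,v$ are consecutive and $v$ is adjacent to neither $u$ nor $w$, then $U_u<U_v$. Thus for every $w$,
$$(w,\sigma(w))\text{ is allowed},\qquad \sigma(w)\notin Y(\sigma^{-1}(w),w).\tag{7}$$

**Step 3: counting.** Put $\xi(u,w)=c(Y(u,w))/(4M)\in[0,1/2]$. Set $b(u,w)=c_we^{-\xi(u,w)/2}$ for allowed pairs and $b(u,w)=0$ otherwise. Let $R'_u=\sum_wb(u,w)$. Then $R_u/2\le R_u'\le R_u\le2M$. Since $e^{-\xi/2}\le1-\xi/4$,
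$$\sum_u\log R'_u\le\sum_u\log R_u-\frac{\Xi}{32M^2}.\tag{8}$$

Let $\sigma$ encode a uniformly random acyclic orientation. Choose independent uniform times $\tau_w\in[0,1]$, and reveal the values $\sigma(w)$ in order of increasing time.

At time $\tau_w$, let $\mathcal A_w$ consist of those $v$ for which $(w,v)$ is allowed and $v$ has not yet appeared as a value. If $w$ has already appeared as $\sigma(u)$, also remove $Y(u,w)$ from $\mathcal A_w$. This set is determined by the revealed information, and contains $\sigma(w)$ by (7).

A random element $X$ of a set $\mathcal A$ with positive weights $b$ satisfies $\operatorname{Ent}(X)+\mathbb E\log b(X)\le\log\sum_{v\in\mathcal A}b(v)$. The chain rule for entropy therefore gives
$$\log(k!Z_k(G))+\sum_w\log c_w-\frac12\,\mathbb E\sum_w\xi(w,\sigma(w))\le\sum_w\mathbb E\log\sum_{v\in\mathcal A_w}b(w,v).\tag{9}$$

Condition on $\sigma$ and on $\tau_w=\tau$, and put $u=\sigma^{-1}(w)$. Consider $v\ne\sigma(w)$ with $(w,v)$ allowed. If $v\notin Y(u,w)$, it belongs to $\mathcal A_w$ with probability $1-\tau$. If $v\in Y(u,w)$, the probability is $(1-\tau)^2$, since $u$, $w$ and $\sigma^{-1}(v)$ are distinct.

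For every $v\in Y(u,w)$ the pair $(w,v)$ is allowed, so
$$\sum_{v\in Y(u,w)}b(w,v)\ge\tfrac12c(Y(u,w))\ge R'_w\,\xi(u,w).$$
The conditional mean of $\sum_{v\in\mathcal A_w}b(w,v)$ is therefore at most
$$O(\log n)+R'_w(1-\tau)(1-\tau\xi(u,w))\le R'_w\,(1-\tau+o(1))\,(1-\tau\xi(u,w)).$$
Apply Jensen's inequality and integrate over $\tau$. The $w$-th term on the right of (9) is at most
$$\log R'_w-1-\tfrac12\mathbb E\,\xi(\sigma^{-1}(w),w)+o(1).$$
On summing over $w$, the $\xi$-terms on the two sides of (9) cancel. Hence
$$\log(k!Z_k(G))\le\sum_w\log(R'_w/c_w)-(n+k)+o(n).$$
Now use (6), (8) and $\log k!\ge k\log k-k$. ∎

We also need the concavity of $\log f$. Write $1/f(p)=\int_0^1e^{\phi_x(p)}dx$ with $\phi_x(p)=-\log(1-px)$. Taking expectations over $x$ with the nondecreasing density proportional to $1/(1-px)$,
$$(-\log f)''=\mathbb E\,\phi_x''+\operatorname{Var}\phi_x'\ge\mathbb E\,x^2\ge\tfrac13 .$$
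So if $\bar p$ is the mean of the $p_v$, then
$$\sum_v\log f(p_v)\le n\log f(\bar p)-\frac16\sum_v(p_v-\bar p)^2.\tag{10}$$

## 4. Graphs close to a Turán graph

In Sections 4 and 5, $r\ge2$ is fixed, $s=n/r$ and $T=T_r(n)$. The pair $(n,t)$ runs through a sequence with $n\to\infty$ and $t/s\to\theta\in[0,\infty)$. Let $y=y(\theta)\in(0,\log2]$ be the unique positive solution of
$$\theta y+(r-1)(e^y-1)=1.\tag{11}$$

Consider a sequence of graphs $F$ with vertex partitions $V_1,\dots,V_r$. A *wrong pair* is an edge inside a part or a non-edge between different parts. Call the sequence *admissible* if

- $|V_i|=s+o(n)$ for each $i$;
- there are $o(n^2)$ wrong pairs;
- $t+\delta(F)=\Omega(n)$.

A vertex (more precisely, a sequence of vertices) is *good* if it lies in $o(n)$ wrong pairs. There is a set $W$, omitting only $o(n)$ vertices, whose members are uniformly good. Deleting boundedly many vertices preserves admissibility and goodness.

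For admissible $F$ we eventually have $Z(F)>0$. Indeed, when $t=0$, a disconnection would split the vertices into two sets of linear size and force $\Omega(n^2)$ wrong pairs.

An estimate valid for all admissible sequences holds uniformly over any family with common error bounds in these definitions: choose the worst member for each $n$. We use this without further comment.

The *profile* of $A\subseteq V(F)$ is the vector $\alpha$ with $\alpha_i=|A\cap V_i|/s$. Put
$$g(\alpha)=\theta y+\sum_{i=1}^r(e^{y\alpha_i}-1).$$

**Proposition 5.** If $F$ is admissible and $A$ has profile $\alpha$, then
$$\frac{Z(F*A)}{Z(F)}=\frac sy\,\big(g(\alpha)+o(1)\big).$$

*Proof.* Put $\eta(F,v)=sZ(F-v)/Z(F)$. Let $y_-$ be the infimum of $\liminf\eta(F,v)$, and $y_+$ the supremum of $\limsup\eta(F,v)$, over all admissible $F$ and good $v$. By (3),
$$0\le y_-\le y_+\le 1/(r-1).$$

Fix an admissible $F$. By (4), $\mu_F(X\supseteq S)\le(C/n)^{|S|}$ for a constant $C$. Call a nonempty independent set *regular* if it is contained in some $W\cap V_i$. Union bounds give three facts.

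1. The nonempty sets that are not regular have total mass $o(1)$. Each contains a vertex outside $W$ or a wrong pair.
2. $\mu_F(|X|\ge k)\le(2C)^k/k!$.
3. If $|B\triangle B'|=o(n)$, then $Z(F*B)-Z(F*B')=o(Z(\widehat F))$, by (2).

Let $X=\{v_1,\dots,v_k\}$ be regular, with $k$ fixed. Both $F/X$ and $F-v_2-\dots-v_k$ arise by adding one vertex to $F-X$, and the two neighborhoods differ in $o(n)$ vertices. By fact 3 for $F-X$, and by (4),
$$Z(F/X)=Z(F-v_2-\dots-v_k)+o\big(n^{-k}Z(\widehat F)\big).$$
Put $\kappa=sZ(F)/Z(\widehat F)$, which is $O(1)$ by (3). Deleting $v_2,\dots,v_k$ one at a time gives
$$\kappa y_-^{k-1}-o(1)\le s^k\mu_F(X)\le\kappa y_+^{k-1}+o(1).$$

There are $(\alpha_is)^k/k!+o(n^k)$ regular $k$-sets in $A\cap V_i$, and $\mu_F(\varnothing)=\kappa t/s$. Define
$$\Sigma(x,\alpha)=\theta+\sum_{i=1}^r\sum_{k\ge1}\frac{x^{k-1}\alpha_i^k}{k!}.$$
Using facts 1 and 2 in (2), we obtain
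$$\kappa\,\Sigma(y_-,\alpha)-o(1)\le \frac{Z(F*A)}{Z(\widehat F)}\le\kappa\,\Sigma(y_+,\alpha)+o(1).$$
Taking $A=V(F)$ shows that $\kappa=\Omega(1)$. We may therefore divide by $\kappa$:
$$\Sigma(y_-,\alpha)-o(1)\le\frac{Z(F*A)}{sZ(F)}\le\Sigma(y_+,\alpha)+o(1).\tag{12}$$

Apply (12) to $F-v$ and the neighborhood of a good vertex $v$. With $\varphi(x)=\theta+(r-1)(e^x-1)/x$, extended continuously to $0$, this gives
$$y_-\ge1/\varphi(y_+)>0,\qquad y_+\le1/\varphi(y_-).$$
On $[0,1]$ we have $0\le\varphi'\le r-1$. Hence
$$\frac{y_+-y_-}{y_-y_+}\le\varphi(y_+)-\varphi(y_-)\le(r-1)(y_+-y_-).$$
If $y_-<y_+$, then $1\le(r-1)y_-y_+<1/(r-1)$, which is impossible. So $y_-=y_+$, and the common value solves (11). Since $\Sigma(y,\alpha)=g(\alpha)/y$, (12) is the desired estimate. ∎

Call $\alpha$ *standard* if one coordinate is $0$ and the others are $1$. By (11), $g=1$ at standard vectors, and $g(1,\dots,1)=e^y$.

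**Corollary 6.** If $F$ is admissible and $u,v$ are nonadjacent good vertices, then
$$s\log\frac{Z(F+uv)}{Z(F)}\longrightarrow\begin{cases}y&\text{if $u,v$ lie in the same part},\\ ye^y&\text{if they lie in different parts}.\end{cases}$$

*Proof.* Put $F'=F-u-v$. Proposition 5 gives $Z(F)/Z(F')\sim(s/y)^2$. It also shows that $Z(F/\{u,v\})/Z(F')$ is asymptotic to $s/y$ or to $se^y/y$, respectively. Apply (1). ∎

Fix $\ell\in(y,ye^y)$, and put
$$\Psi(G)=\log Z(G)-\ell\,m(G)/s,\qquad\gamma=\min(\ell-y,\ ye^y-\ell)>0.$$

**Proposition 7.** Let $G$ be admissible with exactly $n$ vertices. For large $n$, either $G\cong T$ or $\Psi(G)<\Psi(T)$.

*Proof.* For $\alpha\in[0,1]^r$ put $d(\alpha)=\sum_i\alpha_i-(r-1)$. We first show that
$$g(\alpha)\le e^{\ell d(\alpha)},\quad\text{with equality only at standard vectors.}\tag{13}$$
The function $g$ is strictly convex. On a slice $d(\alpha)=d$ of the cube, it is therefore maximized only at points with at most one non-integer coordinate.

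If $d\ge0$, such a point has $g=e^{yd}$. If $d<0$, it has a zero coordinate, say $\alpha_r$. Put $u_i=e^{-y(1-\alpha_i)}\in(0,1]$, so that $\prod_{i<r}u_i=e^{yd}$. Then
$$g=1-e^y\sum_{i<r}(1-u_i)\le1-e^y(1-e^{yd})\le e^{ye^yd},$$
the last step by Bernoulli's inequality. Since $y<\ell<ye^y$, (13) follows.

We now transform $G$ into $T$ in three stages.

**Stage 1: exceptional vertices.** Process the $o(n)$ vertices outside $W$ one at a time. For $v\in V_i$, replace its neighborhood by $V(G)\setminus V_i$ if this increases $\Psi$ by at least $n^{-1/2}$. All intermediate graphs are admissible, with common error bounds.

Suppose no replacement is made at $v$, and let $\alpha$ be the profile of its neighborhood. Proposition 5 gives $g(\alpha)\ge e^{\ell d(\alpha)}-o(1)$. By (13) and compactness, $\alpha$ is within $o(1)$ of a standard vector. So the neighborhood of $v$ differs from some $V(G)\setminus V_j$ in $o(n)$ vertices. Reassign $v$ to $V_j$.

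The steps at other vertices affect only $o(n)$ pairs at any given vertex. After this stage all vertices are therefore uniformly good.

**Stage 2: wrong pairs.** Correct the wrong pairs one at a time. By Corollary 6, each correction increases $\Psi$ by at least $(\gamma-o(1))/s$. We reach a complete $r$-partite graph with parts of size $s+o(n)$.

**Stage 3: balancing.** If two parts have sizes $p$ and $q+1$ with $q>p$, replace $K(p,q+1)$ by $K^-(p+1,q)$. By Lemma 3 this does not decrease $\Psi$. Then correct its $q-p=o(n)$ wrong pairs as in Stage 2. Repeat. The part sizes stay within their original range, and the process ends at $T$.

If $G\not\cong T$, some step strictly increased $\Psi$. ∎

## 5. Stability, and proofs of Theorems B and C

Put
$$\Lambda=\log\frac1{ey}+\frac\theta r\log\frac{e^y}{\theta y},$$
where the second term is $0$ when $\theta=0$.

**Proposition 8.** We have $\log Z(T)=n\log s+n\Lambda+o(n)$. If $G$ has $n$ vertices and $m_r(n)+o(n^2)$ edges, and $Z(G)\ge e^{-o(n)}Z(T)$, then $G$ is within $o(n^2)$ edge changes of $T$.

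*Proof.* **Lower bound for $T$.** Put $\rho_1=1$ and $\rho_j=Z(T_r(j))/Z(T_r(j-1))$ for $j\geq 2$, where $T_r(j)=K_j$ for $j\le r$. By (3), $\rho_j\ge j/3$. For fixed $\beta\in(0,1]$, Proposition 5 with $\lceil\beta n\rceil$ in place of $n$ gives
$$\rho_{\lceil\beta n\rceil}/s\to\beta/y_\beta,\qquad y_\beta=y(\theta/\beta).$$
Fatou's lemma, with the integrable lower bound $\log(\beta/3)$, yields
$$\log Z(T)\ge n\log s+n\int_0^1\log\frac{\beta}{y_\beta}\,d\beta-o(n).$$

The integral equals $\Lambda$. This is immediate when $\theta=0$. For $\theta>0$, define
$$L(\beta,x)=\beta\log\frac\beta{ex}-\frac\theta r\log\big(1-r(1-e^{-x})\big).$$
By (11), $1-r(1-e^{-y_\beta})=(\theta/\beta)y_\beta e^{-y_\beta}$. Hence $\partial_xL$ vanishes at $x=y_\beta$, and $\frac d{d\beta}L(\beta,y_\beta)=\log(\beta/y_\beta)$. Also $L(1,y)=\Lambda$. Finally, $L(\beta,y_\beta)\to0$ as $\beta\to0$, because $y_\beta\sim\beta/\theta$.

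**Upper bound.** Let $G$ be any $n$-vertex graph with $m_r(n)+o(n^2)$ edges. Apply Proposition 4 with
$$k=\lceil t+n^{3/4}\rceil,\qquad \omega=\frac y{e^y-1}\in[\log2,1].$$
By (11), $M/s\to r+\omega\theta=1/(1-e^{-y})$. The mean of the $h_v$ is $s+o(n)$, so $\bar p\to1-e^{-y}$ and $Mf(\bar p)\sim s/y$. Since $Z_t\le Z_k$, Proposition 4 and (10) give
$$\log Z(G)\le n\log s+n\Lambda-\frac16\sum_v(p_v-\bar p)^2-\frac J{100M^2}+o(n).$$
Taking $G=T$ proves the first assertion.

**Structure.** If also $Z(G)\ge e^{-o(n)}Z(T)$, then $J=o(n^3)$, and all but $o(n)$ vertices have $h_v=s+o(n)$. Choose such a vertex $v$ lying in only $o(n^2)$ induced three-vertex paths of $H$. Let $V_1$ be its closed neighborhood in $H$.

Every non-edge of $H$ inside $V_1$, and every edge of $H$ leaving $V_1$, forms an induced path with $v$. So there are $o(n^2)$ such pairs. After deleting $V_1$, all but $o(n)$ of the remaining vertices still have $H$-degree $s+o(n)$. Repeat until $r$ sets have been chosen, and distribute the $o(n)$ leftover vertices arbitrarily. The resulting partition has parts of size $s+o(n)$ and $o(n^2)$ wrong pairs. ∎

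Together with Lemma 2, this shows:

> **(∗)** An extremal graph $G$ with $n$ vertices, $m_r(n)+o(n^2)$ edges and $Z(G)\ge e^{-o(n)}Z(T)$ is admissible.

**Proof of Theorem B.** Apply Proposition 4 with $k=\lceil n^{3/4}\rceil$ and $\omega=1$. Since $a(G)\le Z_k(G)$,
$$a(G)\le e^{o(n)}\,n!\prod_vf\big(h_v/(n+k)\big).$$
The first bound follows because $\log f$ is uniformly continuous on compact subsets of $[0,1)$. The second follows from (10). The last assertion is Proposition 8 with $t=1$, where $y=\log\frac r{r-1}$ and $s/y=nf(1/r)$. ∎

**Proof of Theorem C.** Take $t=1$, so that $y/s=x_r/n$ and $e^y=r/(r-1)$. Add $j$ edges to $T$, or delete $j$ edges from it, within a set of $O(\sqrt j)=o(n)$ vertices. All vertices remain good, so Corollary 6 gives both lower bounds.

By (∗), an extremal graph $G$ with $m_r(n)\pm j$ edges is then admissible. Proposition 7 gives $\log(a(G)/a(T))\le\pm\ell j/s$ for every fixed $\ell\in(y,ye^y)$ and large $n$. Letting $\ell$ approach the appropriate endpoint gives both upper bounds.

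Finally let $r=2$, $n=2s$ and $j=1$, and take $\ell=3y/2$. By extremality and Corollary 6, $\Psi(T)-\Psi(G)\le(\gamma+o(1))/s$. So the procedure in Proposition 7 makes no replacement in Stage 1 and corrects at most one pair in total. Hence $G$ is either $K_{s,s}$ with one edge added or deleted, or $K_{s-1,s+1}$. By Lemma 3, $K_{s,s}$ minus an edge has at least as many acyclic orientations as $K_{s-1,s+1}$. ∎

## 6. Many parts, or large $t$

Put $N=n+t$ and $T=T_r(n)$. In this section $(n,r,t)$ runs through a sequence with $n\to\infty$ and $n/(rN)\to0$. The graph $G$ has $n$ vertices and $m_r(n)$ edges, and $\Delta$ is the maximum degree of its complement $H$.

**Lemma 9.** If $G$ is extremal, then $\Delta=o(N)$.

*Proof.* Otherwise, along a subsequence, some vertex $v$ has $h_v/N\to\beta>0$. Then $t=O(n)$, so $r\to\infty$ and $m(H)=o(n^2)$. By Lemma 2, $t+\delta(G)=\Omega(n)$, and so $\beta<1$.

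Let $F$ be any graph with $n-O(1)$ vertices, $o(n^2)$ non-edges and $t+\delta(F)=\Omega(n)$. By (4), $\mu_F(|X|\ge2)=o(1)$. Thus (2) gives $Z(\widehat F)\sim NZ(F)$ and
$$Z(F*A)/Z(F)=t+|A|+o(N).\tag{14}$$

Add all $h_v$ missing edges at $v$. By (14), this multiplies $Z$ by $(1-\beta)^{-1}+o(1)$.

Next delete $h_v$ edges whose endpoints have degree $n-o(n)$, with at most five deleted edges at any vertex. These can be chosen greedily: all but $o(n)$ vertices have such a degree, and at most $2n/5$ vertices ever reach the limit of five.

Let $F$ be the graph just after one such edge $uw$ is deleted. Comparing with $F-u-w$ by (14) gives $Z(F/\{u,w\})/Z(F)\sim1/N$. By (1), the deletions together multiply $Z$ by $e^{-\beta}+o(1)$.

The number of edges is unchanged, but $e^{-\beta}/(1-\beta)>1$. This contradicts extremality. ∎

We use two standard facts about independence polynomials; see Scott and Sokal [SS, §§2, 4, 5]. For a graph on a vertex set $\mathcal E$, let
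$$I(\mathbf z)=\sum_{S\text{ independent}}\ \prod_{i\in S}(-z_i).$$

- The Taylor series of $-\log I$ has nonnegative coefficients. This is the alternating-sign property of the Mayer expansion.
- Suppose the maximum degree is at most $d$, and $0\le z\le x(1-x)^d$ for some $x\in[0,1)$. Then the series converges at $(z,\dots,z)$, and $I(z,\dots,z)\ge(1-x)^{|\mathcal E|}$. This is the Shearer–Dobrushin form of the local lemma.

**Proposition 10.** If $\Delta=o(N)$ and $G\not\cong T$, then $Z(G)<Z(T)$ for large $n$.

*Proof.* Let $H_0$ be the complement of $T$. Its degrees differ by at most one and have the same sum as those of $H$. In particular, they are at most $\Delta$. Note that $\Delta\ge1$.

Define $\Phi_H(z)=\sum_\pi(-z)^{n-|\pi|}$, summed over the partitions $\pi$ of $V(H)$ into cliques of $H$. Since $P_G(q)=\sum_\pi q(q-1)\cdots(q-|\pi|+1)$,
$$\Gamma(t+1)Z(G)=\sum_\pi(-1)^{n-|\pi|}\Gamma(t+|\pi|)=\int_0^\infty x^{N-1}e^{-x}\Phi_H(1/x)\,dx.\tag{15}$$
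We will compare $\Phi_H(z)$ and $\Phi_{H_0}(z)$ for $0<z\le10/N$. In this range $\Delta z=o(1)$ uniformly.

**Step 1: a positive expansion.** We write $\Phi_H$ as an independence polynomial, an idea due to Bencs [Be]. Order the vertices, and encode each block of $\pi$ by the star centered at its least vertex. Say that two distinct edges *conflict* if they share a vertex, unless that vertex is the smaller end of both and their other ends are adjacent in $H$. The encodings are exactly the conflict-free edge sets.

Thus $\Phi_H(z)=I(z,\dots,z)$ for the conflict graph, whose maximum degree is at most $2\Delta$. Taking $x=2z$ in the second fact above gives convergence and
$$\Phi_H(z)\ge(1-2z)^{m(H)}\ge e^{-4z\,m(H)}\qquad\text{for }z\le1/(8\Delta).\tag{16}$$
This holds for any graph of maximum degree at most $\Delta$.

Group the monomials of $-\log I$ by the set $U$ of vertices that their edges cover. This gives
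$$-\log\Phi_H(z)=\sum_{U\subseteq V(H)}\psi(H[U]),\qquad\psi\ge0.$$
The same identity holds for every induced subgraph. By Möbius inversion, $\psi$ depends only on $z$ and the isomorphism type. It vanishes on disconnected graphs, because $I$ factors over components. Write $\psi_j=\psi(K_j)$.

Let $P_3$ be the three-vertex path. From $\Phi_{K_2}=1-z$, $\Phi_{P_3}=1-2z$ and $\Phi_{K_3}=1-3z+z^2$, we get
$$\psi(P_3)=z^2+O(z^3),\qquad\psi_3=2z^2+O(z^3).$$
Put $L=\lfloor1/(8z)\rfloor$. Applying (16) to $K_L$ gives
$$\binom Lj\psi_j\le-\log\Phi_{K_L}(z)\le L.$$
Consequently,
$$\sum_{j=4}^{\Delta+1}\frac1j\binom\Delta{j-3}\psi_j\le\sum_{j\ge4}\frac{j^2}{(L-1)(L-2)}\Big(\frac\Delta{L-3}\Big)^{j-3}=o(z^2).\tag{17}$$

**Step 2: comparing cliques.** Let $k_j$ denote the number of $j$-cliques. The vertex neighborhoods of $H$ contain $J$ nonadjacent pairs in total. Hence, for $j\ge3$,
$$j\,k_j(H)\ge\sum_v\binom{h_v}{j-1}-J\binom\Delta{j-3}\ge j\,k_j(H_0)-J\binom\Delta{j-3}.\tag{18}$$
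The second inequality uses the convexity of $h\mapsto\binom h{j-1}$ on the nonnegative integers, and the fact that $H_0$ is a disjoint union of nearly equal cliques.

Only cliques contribute to the expansion for $H_0$. For $H$, keep only the cliques and the induced copies of $P_3$. The edge terms cancel, leaving
$$\log\frac{\Phi_{H_0}(z)}{\Phi_H(z)}\ge J\psi(P_3)+\sum_{j=3}^{\Delta+1}\big(k_j(H)-k_j(H_0)\big)\psi_j.$$
If $J\ge1$, then by (17) and (18) the right side is at least $Jz^2(1-\frac23-o(1))$.

If $J=0$, every term is nonnegative by (18). In this case $H$ is a disjoint union of cliques and is not isomorphic to $H_0$, so their degree sequences differ. Strict convexity of $\binom h2$ then gives $k_3(H)\ge k_3(H_0)+1$.

In both cases, for large $n$,
$$0<\Phi_H(z)\le e^{-z^2/4}\,\Phi_{H_0}(z)\qquad(0<z\le10/N).\tag{19}$$

**Step 3: integration.** Subtract (15) for $G$ from (15) for $T$. By (19), the resulting integrand is positive for $x\ge N/10$.

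On $[N/2,2N]$, (16) gives $\Phi_{H_0}(1/x)\ge e^{-o(N)}$, since $m(H_0)\le n\Delta=o(N^2)$. This interval carries at least half of the integral defining $\Gamma(N)$. By (19), it contributes at least
$$\Omega(N^{-2})\,e^{-o(N)}\,\Gamma(N)=(N/e)^Ne^{-o(N)}.$$

For $x\le N/10$, the star encoding gives $\sum_\pi x^{|\pi|}\le x(x+\Delta)^{n-1}$. Indeed, the first vertex starts a block, and every other vertex either starts a block or chooses a neighbor. Hence
$$|x^{N-1}\Phi_H(1/x)|\le x^t(x+\Delta)^{n-1}\le(N/9)^{N-1},$$
and likewise for $H_0$. This range contributes at most $2(N/9)^N$ in absolute value, which is exponentially smaller than the positive contribution. So $Z(T)>Z(G)$. ∎

## 7. Proof of Theorem A

First consider graphs with exactly $m_r(n)$ edges. If no absolute $n_0$ works, there is a sequence $(n,r,t)$ with $n\to\infty$ and extremal graphs $G\not\cong T_r(n)$. After passing to a subsequence, one of two cases holds.

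- **$n/(r(n+t))\to0$.** Lemma 9 and Proposition 10 give $Z(G)<Z(T_r(n))$.
- **$r$ is constant and $rt/n$ has a finite limit.** By (∗), $G$ is admissible. Since the edge counts agree, Proposition 7 gives $Z(G)<Z(T_r(n))$.

Both conclusions contradict extremality.

If $G$ has fewer edges, extend it to a graph $G'$ with $m_r(n)$ edges. If $G'\not\cong T_r(n)$, then $Z(G)\le Z(G')<Z(T_r(n))$. Otherwise $G$ is a proper spanning subgraph of $T_r(n)$. The inequality is then strict by (1), because contracting an edge of $T_r(n)$ leaves a connected graph. ∎
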